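# Deciding equivalence of quantum program schemes with projective assertions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A law of quantum programming states that two programs agree however their unspecified gates, measurements and subprograms are filled in. We prove that the validity of such laws is decidable for a quantum while language with concrete qubits and any number of registers of unspecified dimension. The language has projective guards and assertions, unitary symbols with inverses, probabilistic choice, and subprograms known only through a prescription. For a fixed set of variables, a law that fails, even in infinite dimension, already fails when each register has dimension linear in the length of the law, and validity can be tested in randomized polynomial time. The proof expresses equivalence as a projective postcondition on execution histories and shows that the dimensions of certain subspaces stabilize. Allowing a register of unspecified dimension to be reset makes the problem undecidable, as does replacing equivalence by refinement.

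## 1 Introduction

A program scheme is a program whose basic actions and tests are uninterpreted. Two schemes are equivalent if they agree under every interpretation, which is what a compiler needs to know before it applies a rewriting rule. Ianov [7] showed that equivalence is decidable when the state is a single undivided object, and Kleene algebra with tests [11] gives this result an algebraic form. With several registers and assignments between them, the problem is undecidable [12].

Quantum programs have laws of their own [13, 20]. Peng, Ying and Wu [13] proved that non-idempotent Kleene algebra is complete for equations in which every letter, including each branch of a measurement, denotes an arbitrary quantum operation. Useful laws usually need more: a measurement is projective, a gate has an inverse, or two statements act on different variables. These facts enter their proofs as hypotheses, which the completeness theorem does not cover. They name automation, and the inclusion of quantum-specific rules, as directions for further work. To our knowledge, it has remained open whether equivalence of quantum while schemes is decidable, even for one register with projective guards.

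We settle this question by describing a program by subspaces, so that reasoning about a loop comes down to counting dimensions. Feng, Zhou and Xu [4] also use subspaces, for partial correctness in a fixed finite-dimensional space. Our problem is quantitative and ranges over all spaces, but subspaces appear twice. Firstly, if both programs record their execution histories, equivalence becomes a property of the strongest projective postcondition of the record. This property passes to limits of interpretations, although the semantics of a loop is discontinuous. Secondly, in finite dimension the property says that two subspaces have equal dimension. Suitably normalized, their generic dimensions are integers that stop changing once the registers are large enough.

The results are the following.

1. *Small models.* Inequivalent schemes of total size $n$ over $v$ variables differ in an interpretation whose registers have dimension $2^{O(v)}n$ (Theorem 4.3).
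2. *Decidability.* If $k$ of the variables are registers, equivalence is decidable, and there is a bounded-error algorithm with running time $(2^vn)^{O(k)}$ (Theorem 4.4).
3. *Limits.* Equivalence becomes undecidable if one register may be reset. The refinement relation of [4] is undecidable for schemes even without such resets (Theorem 6.1).

**Related works.** Projective assertions for quantum Hoare logic were developed in [21], and we take prescriptions from [4]. For a fixed finite-dimensional interpretation, loops can be evaluated by linear algebra [19]. Selinger [15] proved that finite-dimensional spaces are complete for equations of dagger compact closed categories, a setting without while loops.

When the only relations between letters are commutations, equivalence reduces to counting paths with the same label. This is decidable by Harju and Karhumäki [6] and Varricchio [17]. Worrell [18] gave a randomized polynomial-time algorithm for a fixed number of tapes. Counting equal labels does not decide our problem, as Example 2.3 shows.

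Our rank theorem adapts two devices from the theory of noncommutative rank, due to Ivanyos, Qiao and Subrahmanyam [8, 9] and Derksen and Makam [3]. One is divisibility of ranks, proved through a division algebra. The other is comparison of adjacent dimensions. Variables on disjoint tensor factors are treated in [1, 10], whereas ours may overlap arbitrarily. Our passage to infinite dimension uses Choi's dilation argument [2]. The undecidability results rest on Slofstra [16] and Fritz [5].

**Structure of the paper.** Sec. 2 defines schemes. Sec. 3 restates equivalence in terms of subspaces, and Sec. 4 gives the decision procedure. Sec. 5 discusses two examples, Sec. 6 states the undecidability results, and Sec. 7 lists remaining questions. Standard facts are collected in Appendix A and proofs in Appendix B.

## 2 A language of quantum program schemes

Fix $v$ variables. Of these, $k\ge1$ are *registers*, whose state spaces are unspecified, and the others are *qubits*. There are *unitary symbols* $u$, *projector symbols* $p$ and *operation symbols* $e$. Each symbol is attached to a set of variables containing at least one register. These sets may overlap.

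A *constant* is a matrix over $\mathbb Q(i)$ acting on qubits. A *guard* is a constant projector, a symbol $p$, or $p^\perp=I-p$. A *gate* is a constant unitary, $u$, $u^{-1}$ or $I-2p$, possibly controlled by a further qubit. Each operation symbol $e$ has a *prescription* $[G_e,G'_e]$, which is a pair of guards on its variables.

**Definition 2.1.** Schemes are generated by
$$
\begin{aligned}
S::={}&\mathbf{skip}\mid\mathbf{abort}\mid q:=0\mid U\mid e\mid\mathbf{assert}\ G\mid S\oplus_\lambda S\mid S;S\\
&\mid\mathbf{if}\ G\ \mathbf{then}\ S\ \mathbf{else}\ S\ \mathbf{end}\mid\mathbf{while}\ G\ \mathbf{do}\ S\ \mathbf{end},
\end{aligned}
$$
where $q$ is a qubit, $U$ a gate, $G$ a guard, and $\lambda\in[0,1]$ is rational. The size of a scheme includes the bit length of its constants.

An *interpretation* gives each register a nonzero separable Hilbert space. The *local space* of a symbol is the tensor product of the spaces of its variables. On this space, $u$ is interpreted as a unitary, $p$ as an orthogonal projector, and $e$ as a map $\rho\mapsto\sum_{i\ge1}E_i\rho E_i^\dagger$ with
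$$
\sum_iE_i^\dagger E_i\le I,\qquad (G'_e)^\perp E_iG_e=0\ \text{ for all }i.
$$
The second condition is the Hoare triple $\{G_e\}\,e\,\{G'_e\}$, and the prescription $[I,I]$ imposes nothing. Unlike the nondeterministic prescriptions of [4], a symbol $e$ denotes the same operation at each occurrence.

We describe the usual semantics through the flow graph of a scheme. It has an entry, an exit without outgoing edges, and out-degree at most two.

- A gate, assertion, operation symbol or **skip** gives one edge, labelled $U$, $G$, $e$ or $I$.
- A conditional or loop branches along edges labelled $G$ and $G^\perp$.
- The statement $q:=0$ gives parallel edges labelled $|0\rangle\langle0|$ and $|0\rangle\langle1|$.
- A probabilistic choice branches along edges labelled $\sqrt\lambda\,I$ and $\sqrt{1-\lambda}\,I$.
- The statement **abort** is a dead end.

A *path* comes with an index $i$ for each traversal of an edge labelled by an operation symbol. Its operator $K_h$ is the product of its labels, with later edges on the left and $E_i$ in place of $e$. For any set of paths from one node, none a prefix of another,
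$$
\sum_hK_h^\dagger K_h\le I. \tag{1}
$$
A *history* is a path from the entry to the exit, and
$$
[\![S]\!](\rho)=\sum_{h\text{ a history of }S}K_h\rho K_h^\dagger .
$$

**Definition 2.2.** Schemes $S$ and $T$ are *equivalent*, written $S\equiv T$, if $[\![S]\!]=[\![T]\!]$ in every interpretation.

**Example 2.3 (A running example).** Write $\mathbf{measure}\ p'$ for the conditional with guard $p'$ and two **skip** branches. Consider
$$
S_{\rm m}=\mathbf{while}\ p\ \mathbf{do}\ \mathbf{measure}\ p'\ \mathbf{end},\qquad
S_{\rm r}=\mathbf{while}\ p\ \mathbf{do}\ (I-2p')\ \mathbf{end}.
$$
Let $c=pp'p$. Histories with $j+1$ iterations have operators $\pm p^\perp p'p\,c^a(p-c)^{j-a}$ in $S_{\rm m}$, and $-2p^\perp p'p\,(p-2c)^j$ in $S_{\rm r}$. In general these cannot be matched, even up to scalars. Nevertheless $S_{\rm m}\equiv S_{\rm r}$, as we show in Sec. 5.

## 3 Strongest postconditions on histories

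We first remove the constraints imposed by prescriptions. A *model* $X$ is defined like an interpretation, except that each $e$ receives an arbitrary sequence $(E_i)$ with $\sum_iE_i^\dagger E_i\le I/4$. The model *induces* the interpretation in which $e$ has Kraus operators
$$
E_i-(G'_e)^\perp E_iG_e. \tag{2}
$$
We write $K_h^X$ for the resulting path operators. A model is *finite* if its spaces are finite-dimensional and only finitely many $E_i$ are nonzero.

**Lemma 3.1.** Formula (2) defines an interpretation. Two schemes that agree in all induced interpretations are equivalent.

Now fix $S$ and $T$. Let $\mathit{Hist}$ be the disjoint union of their sets of histories. Put $\epsilon_h=1$ for histories of $S$ and $\epsilon_h=-1$ for those of $T$. Let $J$ be the operator $|h\rangle\mapsto\epsilon_h|h\rangle$ on $\ell^2(\mathit{Hist})$.

**Definition 3.2.** For vectors $x,x'$ in the state space of a model $X$, let
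$$
\zeta^X(x,x')=\sum_{h\in\mathit{Hist}}\langle x'|K_h^X|x\rangle\,|h\rangle .
$$
The closed span of these vectors in $\ell^2(\mathit{Hist})$ is denoted by $sp(X)$.

By (1), $\|\zeta^X(x,x')\|^2\le2\|x\|^2\|x'\|^2$. To see the meaning of $sp(X)$, run $S$ and $T$ in superposition and record the history. Up to normalization, this maps $x$ to $\sum_hK_h^Xx\otimes|h\rangle$. Then $sp(X)$ is the strongest projective postcondition on the record. All these postconditions lie in the same Hilbert space, whatever the dimension of $X$.

Call $X$ and $Y$ *compatible* if $sp(X)\perp J\,sp(Y)$. This relation is symmetric.

**Lemma 3.3.** The schemes agree in the interpretation induced by $X$ iff $X$ is compatible with itself. Finite models $X,Y$ are compatible iff $\Phi^{X,Y}=0$, where
$$
\Phi^{X,Y}=\sum_h\epsilon_h\,K_h^X\otimes\overline{K_h^Y}.
$$

Call $X$ a *part* of $X'$ if its register spaces are subspaces of those of $X'$, and each unitary, projector and $E_i$ of $X'$ restricts to the corresponding operator of $X$.

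**Lemma 3.4.**

1. If $X$ is a part of $X'$, then $sp(X)\subseteq sp(X')$.
2. Any two models $X,Y$ are parts of a model $X\oplus Y$ whose register spaces are the direct sums of theirs.
3. If finite models $X_j$ converge to $X$ operator by operator on the same spaces, then $sp(X)\subseteq\bigvee_jsp(X_j)$.
4. Every model $X$ satisfies $sp(X)\subseteq\bigvee\{sp(X'):X'\text{ finite}\}$.

Clause 3 is the reason for working with subspaces. Consider $\mathbf{while}\ p\ \mathbf{do}\ u\ \mathbf{end}$ on $\mathbb C^2$, with $p=|0\rangle\langle0|$ and $u$ a rotation by $\theta$. On input $|0\rangle$ it outputs $|1\rangle$ for every small $\theta\neq0$, but it diverges at $\theta=0$. Its semantics is therefore discontinuous. The history vector $(\cos^j\theta\sin\theta)_{j\ge0}$ still converges weakly to the correct limit, and closed subspaces contain their weak limits.

## 4 Deciding equivalence

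### 4.1 From loops to dimensions

For finite models $X,Y$ with state spaces $\mathcal H^X,\mathcal H^Y$, take one copy of $\mathcal H^X\otimes\overline{\mathcal H^Y}$ for each node of the two flow graphs. Define an operator $M$ on their direct sum as follows. An edge from $s$ to $t$ with label $K$ contributes $K^X\otimes\overline{K^Y}$ to block $(t,s)$. For an operation symbol, this contribution is summed over the index $i$.

Let $\beta$ copy a vector into both entry nodes. Let $\alpha$ return the component at the exit of $S$ minus that at the exit of $T$. Put
$$
L=I-M,\qquad F_0=L^2,\qquad F_1=\begin{pmatrix}L^2&L\beta\\ \alpha&0\end{pmatrix}.
$$

**Lemma 4.1.** $\operatorname{rank}F_1=\operatorname{rank}F_0+\operatorname{rank}\Phi^{X,Y}$.

No termination assumption is needed here. It remains to understand how these ranks depend on the dimensions of the registers.

### 4.2 Ranks of matrices with local entries

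Consider finitely many *sites* with dimensions $\mathbf d=(d_j)$, and let $\mathcal W=\bigotimes_j\mathbb C^{d_j}$. An *array variable* has a size and a set of sites. A *point* assigns to each array variable an invertible square block matrix of that size, whose entries are operators on those sites. We regard the entries as operators on $\mathcal W$.

A *letter* names an entry of an array variable or of its inverse. Let $F$ be a matrix of noncommutative polynomials in the letters, with complex coefficients. Its *weight* is the total length of the monomials in all its entries, where a constant monomial has length one. Define
$$
\operatorname{rk}_{\mathbf d}F=\frac{\max_z\operatorname{rank}F(z)}{\dim\mathcal W},
$$
with $z$ ranging over points. We write $\operatorname{rk}_d$ when all $d_j$ equal $d$.

**Theorem 4.2.** Suppose $F$ has weight at most $w$ and its array variables have size at most $b$. Then $\operatorname{rk}_{\mathbf d}F$ is an integer. It has the same value for all $\mathbf d$ with $\min_jd_j>3bw$.

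### 4.3 Small models and the decision procedure

A *balanced model of order $d$* is a finite model in which every register has space $\mathbb C^2\otimes\mathbb C^d$ and every projector symbol is given as $U_p^{-1}D_pU_p$. Here $U_p$ is a unitary on the local space of $p$, and $D_p$ is $|0\rangle\langle0|$ on the factor $\mathbb C^2$ of a fixed register of $p$. Every projector of half the full rank has this form.

For two such models $X,Y$, there are $2k$ sites of dimension $d$, one for each register in each model. Let $z(X,Y)$ consist of the following arrays:

- the unitaries $u$ and $U_p$ of $X$, on the corresponding sites of $X$;
- the complex conjugates of the unitaries $u$ and $U_p$ of $Y$, on the corresponding sites of $Y$;
- for each $e$, the array $z_e=\sum_iE_i^X\otimes\overline{E_i^Y}$, on its sites in both models.

The qubits and the factors $\mathbb C^2$ index the array entries, so every array has size at most $b=4^v$.

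By (2), an edge labelled $e$ contributes four terms, each being $z_e$ multiplied on the left and right by guards. Hence every edge contributes a $4^v\times4^v$ matrix of polynomials in the letters. These polynomials have coefficients in $\mathbb Q(i)$, have $2^{O(v)}$ monomials of bounded length, and do not depend on $d$.

If $S,T$ have total size $n$, their graphs have $O(n)$ paths of length at most two, ignoring indices. Thus $F_0$ and $F_1$ are matrices of the kind considered in Sec. 4.2, and $F_1$ has weight $w=2^{O(v)}n$. Put $N=3bw+1$.

**Theorem 4.3.** The following are equivalent.

1. $S\equiv T$.
2. $[\![S]\!]=[\![T]\!]$ in every interpretation whose registers all have dimension $4N$.
3. $\operatorname{rk}_NF_0=\operatorname{rk}_NF_1$.

**Theorem 4.4.** Equivalence of schemes is decidable. It can be decided by a randomized algorithm in time $(2^vn)^{O(k)}$ with error probability at most $2^{-n}$.

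## 5 Case studies

### 5.1 Replacing a measurement by a reflection

Return to Example 2.3, and let $R=I-2p'$. Since
$$
p'\rho p'+p'^\perp\rho\,p'^\perp=\tfrac12\rho+\tfrac12R\rho R,
$$
the body of $S_{\rm m}$ is equivalent to $\mathbf{skip}\oplus_{1/2}R$. After **skip**, the guard succeeds again and leaves the state unchanged. Summing over the number $j$ of skips before each reflection gives the factor $\sum_{j\ge0}2^{-j-1}=1$. Hence $S_{\rm m}\equiv S_{\rm r}$.

This derivation combines a linear identity between operations, projectivity of the guard, and an infinite sum. The procedure of Theorem 4.4 verifies the law without being told any of these steps.

### 5.2 The same schemes read classically

Interpret registers as sets, unitary symbols as bijections, projector symbols as predicates, and qubits as bits. Equivalence is then undecidable with two registers.

Indeed, given a two-counter machine, store its control state in bits and begin with $\mathbf{assert}\ p_1;\mathbf{assert}\ p_2$. Translate an increment of counter $i$ as $u_i;\mathbf{assert}\ p_i^\perp$, a zero test as the guard $p_i$, and a decrement of a nonzero counter as $u_i^{-1}$. Every classical run follows the machine until it aborts. The run from $(0,0)$ on the integers, with the successor map and the test for zero, never aborts. So the scheme is classically equivalent to **abort** iff the machine does not halt.

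The reduction fails for quantum interpretations because measuring $u_i^{-1}p_iu_i$ disturbs the outcome of $p_i$.

## 6 Limits of decidability

Our language can reset qubits but not registers. To add $r:=0$ for a register $r$, let an interpretation also choose a unit vector $|0\rangle$ in its space. The statement traces out $r$ and prepares this vector.

Following [4], say that $T$ *refines* $S$ in an interpretation if every partial correctness triple with projective assertions that holds for $S$ also holds for $T$.

**Theorem 6.1.** The following problems are undecidable, already with one register, one qubit, and projector symbols only:

1. equivalence of schemes that may use $r:=0$;
2. whether one scheme of Definition 2.1 refines another in every interpretation.

## 7 Conclusion and future works

Equivalence of quantum while schemes with projective assertions is decidable, and every invalid law has a counterexample with small registers. Resets of registers cannot be added, and equivalence cannot be replaced by refinement.

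Three questions remain. (1) Our polynomial-time procedure is randomized, and the methods of [1, 9] may help to make it deterministic. (2) We give a decision procedure but no finite system of axioms. (3) Our guards are atomic or negated. Meets and joins of projector symbols are discontinuous, so the proof of Lemma 3.4 does not cover them.

# Supplementary material

## A Preliminaries

We use the following standard facts.

**(A1)** A bounded sequence in $\ell^2$ that converges coordinatewise converges weakly. Closed subspaces are weakly closed.

**(A2)** If $\|A\|\le1$ and $0\le B\le I$, then
$$
\begin{pmatrix}A&\sqrt{I-AA^\dagger}\\ \sqrt{I-A^\dagger A}&-A^\dagger\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}B&\sqrt{B-B^2}\\ \sqrt{B-B^2}&I-B\end{pmatrix}
$$
are a unitary and a projector, respectively.

**(A3)** Contractions that converge weakly to a unitary converge strongly. So do projectors that converge weakly to a projector. Strong convergence of bounded sequences is preserved by sums, products and tensoring with an identity.

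**(A4)** The unitary group is Zariski dense in the space of complex square matrices. A real-analytic function on a connected manifold that is not identically zero is nonzero on a dense set.

**(A5)** A nonzero polynomial of degree $\delta$ vanishes at a uniformly random point of $\{1,\dots,B\}^m$ with probability at most $\delta/B$ [14].

For Theorem 6.1 we also need the following result. A *quantum representation* of a finite hypergraph assigns a projector on a nonzero Hilbert space to each vertex, so that the projectors in each edge sum to $I$. Every vertex is assumed to lie in an edge. By passing to a cyclic subspace, one may take the space to be separable.

**Theorem A.1 (Fritz [5], from Slofstra [16]).** It is undecidable whether a finite hypergraph has a quantum representation.

## B Deferred proofs

**Proof of Lemma 3.1.** The operators (2) satisfy the prescription. They define a trace-nonincreasing map because
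$$
\sum_i\|(E_i-(G'_e)^\perp E_iG_e)x\|^2\le2\sum_i\|E_ix\|^2+2\sum_i\|E_iG_ex\|^2\le\|x\|^2 .
$$

Take any interpretation, and multiply all Kraus operators of its operation symbols by $\sqrt t$. For $0\le t\le1/4$ the result is a model that induces itself, so the two schemes agree in it.

A history that traverses operation edges $j$ times now contributes with a factor $t^j$. Each matrix entry of $[\![S]\!](|x\rangle\langle y|)$ is therefore a power series in $t$. By (1) and Cauchy–Schwarz, it converges absolutely at $t=1$. The same holds for $T$. The two series agree on $[0,1/4]$, so they have the same coefficients and agree at $t=1$. ∎

**Proof of Lemma 3.3.** We have the absolutely convergent sum
$$
\langle\zeta^Y(y,y')|\,J\,|\zeta^X(x,x')\rangle=\sum_h\epsilon_h\langle x'|K_h^X|x\rangle\,\overline{\langle y'|K_h^Y|y\rangle}.
$$
For finite models, these are the matrix entries of $\Phi^{X,Y}$. For $X=Y$, the sum equals $\langle x'|([\![S]\!]-[\![T]\!])(|x\rangle\langle y|)|y'\rangle$. Rank-one operators span a dense subspace of the trace class, so both claims follow. ∎

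**Proof of Lemma 3.4.**

*Clause 1.* Each $K_h^{X'}$ restricts to $K_h^X$, so $\zeta^X(x,x')=\zeta^{X'}(x,x')$.

*Clause 2.* Every symbol involves a register. Its local spaces in $X$ and $Y$ are therefore orthogonal subspaces of its new local space. Let its operators act on these subspaces as in $X$ and $Y$. On the remaining orthogonal complement, let unitaries act as $I$, and projectors and the $E_i$ as $0$.

*Clause 3.* The vectors $\zeta^{X_j}(x,x')$ are bounded and converge coordinatewise to $\zeta^X(x,x')$. Apply (A1).

*Clause 4.* By clauses 1 and 2, we may assume that all registers of $X$ are infinite-dimensional. Fix an orthonormal basis of each. We define a finite model $X_j$ whose registers are spanned by the first $2j$ basis vectors.

On the space of any set of variables, let $\Pi_j$ project each register onto its first $j$ basis vectors. The local space of a symbol in $X_j$ has at least twice the dimension of the range of $\Pi_j$. Let $A$ be a unitary or projector of $X$. By (A2), there is an operator $A_j$ of the same kind on the local space in $X_j$ with
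$$
\Pi_jA_j\Pi_j=\Pi_jA\Pi_j .
$$
For an operation symbol, use $\Pi_jE_i\Pi_j$ when $i\le j$, and $0$ otherwise.

Extend these operators by zero to the local spaces of $X$. Then $A_j\to A$ and $A_j^\dagger\to A^\dagger$ weakly, and hence strongly by (A3). Each truncated $E_i$ also converges strongly. It follows that $K_h^{X_j}\Pi_jx\to K_h^Xx$ for every history $h$. Thus the bounded sequence $\zeta^{X_j}(\Pi_jx,\Pi_jx')$ converges coordinatewise to $\zeta^X(x,x')$, and (A1) applies. ∎

**Proof of Lemma 4.1.** An entry of $M^j$ has the form
$$
\sum_h\langle x'|K_h^X|x\rangle\,\overline{\langle y'|K_h^Y|y\rangle},
$$
where $x,x',y,y'$ are basis vectors and $h$ ranges over the paths of length $j$ between two nodes. By (1) and Cauchy–Schwarz, its modulus is at most $1$. So $M$ has bounded powers and has no nontrivial Jordan block at the eigenvalue $1$. Hence $L$ and $L^2$ have the same range.

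Apply the same estimate to all paths from a given node to an exit. It shows that $\gamma=\sum_{j\ge0}\alpha M^j$ converges absolutely. We have $\gamma L=\alpha$ and $\gamma\beta=\Phi^{X,Y}$.

If $Lx=0$, every term of the series $\gamma x$ equals $\alpha x$. Convergence then forces $\gamma x=0$. Thus $\gamma=\eta L$ for some $\eta$, which gives
$$
\alpha=\eta L^2,\qquad\Phi^{X,Y}=\eta L\beta .
$$
Subtracting $\eta$ times the first block row of $F_1$ from the second leaves $(0,-\Phi^{X,Y})$ there. Since the range of $L\beta$ lies in that of $L^2$, column operations then remove the block $L\beta$. ∎

**Proof of Theorem 4.2.** The entries of $F(z)$ are rational functions of the coordinates of $z$. The maximal rank is therefore attained on a nonempty Zariski-open set, and it does not change when $\mathbb C$ is replaced by an extension field.

*Step 1: integrality.* At site $j$, let $\sigma_j$ be the cyclic shift and let $\tau_j=\operatorname{diag}(1,\omega_j,\dots,\omega_j^{d_j-1})$, where $\omega_j$ is a primitive $d_j$-th root of unity. Let $\mathbb K$ be the field of complex rational functions in indeterminates $s_j,t_j$. Let $\mathcal R$ be the unital $\mathbb C$-algebra of matrices over $\mathbb K$ generated by all $s_j\sigma_j$ and $t_j\tau_j$.

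The monomials
$$
\prod_j(s_j\sigma_j)^{a_j}(t_j\tau_j)^{c_j},\qquad a_j,c_j\ge0, \tag{3}
$$
form a $\mathbb C$-basis of $\mathcal R$. Up to nonzero scalars, they multiply by adding exponents. Comparing lexicographically leading terms shows that $\mathcal R$ has no zero divisors.

The algebra $\mathcal R$ is a finitely generated module over the central polynomial ring generated by the $s_j^{d_j}$ and $t_j^{d_j}$. Inverting the nonzero elements of that ring gives a finite-dimensional algebra $\mathcal D$ over a field, still without zero divisors. Thus $\mathcal D$ is a division ring.

Gaussian elimination over $\mathcal D$ brings any matrix over $\mathcal D$ to the form $\operatorname{diag}(I_r,0)$. Its rank as a matrix over $\mathbb K$ is therefore $r\dim\mathcal W$. In particular, if it is invertible over $\mathbb K$, its inverse has entries in $\mathcal D$.

For any set of sites, take the monomials (3) supported on that set with $a_j,c_j<d_j$. They form a $\mathbb K$-basis of the operators on those sites. Use these bases as coordinates for the array entries. A nonzero polynomial over $\mathbb K$ cannot vanish at all points with coordinates in the infinite subfield $\mathbb C$. So the maximal rank is attained at a point with such coordinates. At that point every letter lies in $\mathcal D$, and the rank of $F$ is a multiple of $\dim\mathcal W$.

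*Step 2: adjacent dimensions.* Let $\mathbf d^+$ arise from $\mathbf d$ by increasing $d_j$ by one. Put
$$
r=\operatorname{rk}_{\mathbf d}F,\qquad r^+=\operatorname{rk}_{\mathbf d^+}F,\qquad\Delta=\prod_{i\ne j}d_i .
$$
Let $\iota:\mathcal W\to\mathcal W^+$ be the inclusion, whose range has codimension $\Delta$. We apply $\iota$ blockwise to arrays.

Compression $z\mapsto z'=\iota^\dagger z\iota$ is a surjective linear map between the spaces of arrays on the prescribed sites. We can thus choose a point $z$ such that $z'$ is a point too, and both $F(z)$ and $F(z')$ have maximal rank.

For a polynomial $g$ in the letters, let
$$
\delta(g)=\operatorname{rank}\big(g(z)-\iota\,g(z')\,\iota^\dagger\big).
$$
Then $\delta(1)=\Delta$, and $\delta(\ell)\le2\Delta$ for an entry $\ell$ of an array. For an array $A$ with compression $A'$, the operator $A^{-1}-\iota A'^{-1}\iota^\dagger$ vanishes on the range of $A\iota$. That range has codimension at most $b\Delta$. Hence every letter satisfies $\delta(\ell)\le2b\Delta$.

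The map $B\mapsto\iota B\iota^\dagger$ is additive and multiplicative. So both $\delta(g+g')$ and $\delta(gg')$ are at most $\delta(g)+\delta(g')$. Summing over the entries of $F$ gives
$$
|r^+(d_j+1)\Delta-rd_j\Delta|\le2bw\Delta .
$$
Since $F$ has at most $w$ nonzero entries, $r^+\le w$. Therefore $|r^+-r|\,d_j\le3bw$. If $d_j>3bw$, Step 1 forces $r^+=r$.

Any two dimension vectors with all coordinates above $3bw$ can be raised to a common one by such steps. ∎

**Proof of Theorem 4.3.** Let $d\ge N$ and $m\ge(2^vd^k)^2$. Let $\mathcal M_{d,m}$ be the set of balanced models of order $d$, including the choices of $U_p$, in which each operation symbol satisfies $E_i=0$ for $i>m$ and $\sum_iE_i^\dagger E_i<I/4$. This set is a product of unitary groups and open convex sets, so it is a connected real-analytic manifold.

The map $(X,Y)\mapsto z(X,Y)$ on $\mathcal M_{d,m}^2$ is real-analytic and has Zariski-dense image. Indeed, different arrays vary independently, and the unitary arrays are dense by (A4). The values of $z_e$ contain a neighbourhood of zero, as one sees by expanding the first tensor factor in at most $m$ matrix units.

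Choose a nonzero polynomial $f$ such that, wherever $f(z)\ne0$, all arrays are invertible and both $F_0(z)$ and $F_1(z)$ have maximal rank. Then $g(X,Y)=f(z(X,Y))$ is real-analytic and not identically zero. By Lemma 4.1 and Theorem 4.2,
$$
g(X,Y)\ne0\quad\Longrightarrow\quad
\operatorname{rank}\Phi^{X,Y}=d^{2k}\,(\operatorname{rk}_NF_1-\operatorname{rk}_NF_0). \tag{4}
$$

*Clause 1 implies clause 2* by definition.

*Clause 2 implies clause 3.* Take $d=N$ and $X,Y$ with $g(X,Y)\neq0$. The registers of $X\oplus Y$ have dimension $4N$, so this model is compatible with itself by Lemma 3.3. By Lemma 3.4(1), $X$ is compatible with $Y$. Thus $\Phi^{X,Y}=0$, and (4) gives clause 3.

*Clause 3 implies clause 1.* Fix $d,m$ as above. By (4), $X$ and $Y$ are compatible whenever $g(X,Y)\ne0$. By (A4), the set $\mathcal Y$ of those $Y$ for which $g(\cdot,Y)$ is not identically zero is dense. For each $Y\in\mathcal Y$, a dense set of models $X$ is compatible with $Y$.

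By Lemma 3.4(3), every $X$ in the closure of $\mathcal M_{d,m}$ is compatible with every $Y\in\mathcal Y$. Now fix $X$ and apply the same lemma to $Y$. This shows that any two models in the closure are compatible.

Any finite model is a part of a model in this closure, provided $d$ and $m$ are large enough. To see this, embed each register in $|0\rangle\otimes\mathbb C^d$. Each old local space then has at most half the dimension of the new one, so each projector extends to one of half the full rank. Extend the unitaries by $I$ and the $E_i$ by $0$.

By Lemma 3.4(1), any two finite models are therefore compatible. Hence the subspace
$$
Z=\bigvee\{sp(X):X\text{ finite}\}
$$
satisfies $Z\perp JZ$. By Lemma 3.4(4), every model is compatible with itself. Lemmas 3.3 and 3.1 give $S\equiv T$. ∎

**Proof of Theorem 4.4.** At $d=N$, the matrices $F_0$ and $F_1$ have $O(n4^vN^{2k})=(2^vn)^{O(k)}$ scalar rows and columns. Their entries are explicit rational functions over $\mathbb Q(i)$. Their ranks can be computed symbolically, which decides clause 3 of Theorem 4.3.

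For the randomized bound, note that monomials in the letters have bounded length. A bounded power of the product of all array determinants therefore clears the denominators. Multiply that product by one largest nonzero minor of each cleared matrix. The result is a nonzero polynomial of degree $\delta=(2^vn)^{O(k)}$, and wherever it does not vanish, both ranks are maximal.

Choose each of the $(2^vn)^{O(k)}$ array coordinates uniformly from $\{1,\dots,B\}$, where $B\ge2^n\delta$ is a power of two of comparable size. By (A5), with probability at least $1-2^{-n}$ all arrays are invertible and both ranks are maximal. Exact inversion and rank computation take time polynomial in the matrix sizes and in $\log B$. ∎

**Proof of Theorem 6.1.** Given a hypergraph, take a register $r$, a qubit $q$, and a projector symbol $p_x$ on $r$ for each vertex $x$. Fix an order on each edge.

A *round* chooses uniformly an edge and either its order or the reverse order. It measures the projectors of the edge in that order, using nested conditionals. The round is *bad* if the number of positive outcomes is not one, and in that case it flips $q$. Let
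$$
\mathit{Test}\ =\ q:=0;\ \mathbf{while}\ |0\rangle\langle0|_q\ \mathbf{do}\ \mathit{round}\ \mathbf{end};\ q:=0 .
$$

For a fixed ordered edge, let $K_o$ be the product of projectors belonging to the outcome string $o$. Then
$$
\sum_oK_o=I,\qquad\sum_{o:\,o_x=1}K_o=p_x. \tag{5}
$$
So products of round operators span the unital algebra $\mathcal A$ generated by the $p_x$. Let $\mathcal B$ be the two-sided ideal generated by the bad round operators. It is closed under adjoints, because both orders occur. Cutting a product at its first bad round shows that $\mathcal B$ is spanned by the operators $AK$, where $A\in\mathcal A$ and $K$ is the register operator of a history of $\mathit{Test}$.

In a quantum representation, the projectors of each edge are mutually orthogonal and sum to $I$. All bad operators vanish, and $\mathit{Test}$ acts as **abort**.

Conversely, in any interpretation the common kernel of $\mathcal B$ is closed and invariant under $\mathcal A$. On this kernel, (5) shows that the projectors of each edge sum to $I$. Thus:

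(∗) If there is no quantum representation, then $\mathcal B$ has zero common kernel in every interpretation.

*Clause 1.* The schemes $\mathit{Test};r:=0$ and $q:=0;r:=0$ are equivalent iff $\mathit{Test}$ is trace-preserving in every interpretation. This fails if a representation exists.

Suppose conversely that it fails. Then for some interpretation and input, the probabilities $s_j$ of surviving $j$ rounds decrease to some $s>0$. Let $\rho_j$ be the normalized register state after surviving $j$ rounds. The probability of ever stopping from $\rho_j$ is $1-s/s_j$, which tends to $0$.

Pass to a subsequence along which $\operatorname{tr}(\rho_jA)$ converges for every word $A$ in the projectors. The limit is a state $\omega$ on $\mathcal A$, and $\omega(K^\dagger K)=0$ for every register operator $K$ of a history. Its GNS representation is a separable interpretation with a unit vector annihilated by all these $K$, and hence by $\mathcal B$. By (∗), a quantum representation exists. Theorem A.1 now gives clause 1.

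*Clause 2.* Let $\mathit{Mix}$ be the same loop as $\mathit{Test}$ with a different body. With probability $1/2$ the body flips $q$, and otherwise it measures a uniformly chosen $p_x$. The register operators of its histories span $\mathcal A$. Hence the history operators of $\mathit{Test};\mathit{Mix}$ have the same span as
$$
\{\,|0\rangle\langle i|_q\otimes B:\ i\in\{0,1\},\ B\in\mathcal B\,\}.
$$
We claim that $q:=0$ refines $\mathit{Test};\mathit{Mix}$ in every interpretation iff there is no quantum representation.

In a representation, $\mathit{Test};\mathit{Mix}$ satisfies the triple with precondition $I$ and postcondition $0$, while $q:=0$ does not.

Suppose there is no representation, and let $\psi$ be a register vector in any interpretation. The subspace $V=\overline{\mathcal B\psi}$ is invariant under $\mathcal B$, and so is $V^\perp$. Let $\psi'$ be the component of $\psi$ in $V^\perp$. For $B\in\mathcal B$, the vector $B\psi'=B\psi-B(\psi-\psi')$ lies in both $V$ and $V^\perp$, so it is zero. By (∗), $\psi'=0$, that is, $\psi\in\overline{\mathcal B\psi}$.

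Consequently, for every input, the output support of $q:=0$ lies in that of $\mathit{Test};\mathit{Mix}$. This gives the refinement and proves the claim. Theorem A.1 gives clause 2. ∎
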